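\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3.2cm]{geometry}
\usepackage[colorlinks=true,linkcolor=black,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{subsection}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\Rr}{\mathcal{R}}
\newcommand{\Jj}{\mathcal{J}}
\newcommand{\Mm}{\mathcal{M}}
\newcommand{\Nn}{\mathcal{N}}
\newcommand{\Ee}{\mathcal{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\wt}{\widetilde}
\newcommand{\eps}{\varepsilon}
\newcommand{\er}{\hfill$\Diamond$}
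\DeclareMathOperator{\gw}{GW}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title[Tangency constraints and symmetric polynomials]{Local tangency constraints and elementary symmetric polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
McDuff and Siegel proved that the counts of rational curves with local tangency constraints in a closed symplectic four-manifold are determined recursively by Gromov--Witten invariants of blowups. We give a short proof using only closed curves, with no neck stretching and no gluing. We show directly that the tangency counts are the coefficients of the generating polynomial of the blowup invariants, expanded in elementary symmetric polynomials. The invariance of the counts, a recursion over the integers, a closed formula, and the rule for combining constraints all follow.
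\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation}

Twelve rational cubics pass through eight general points of the plane. Let these points slide together along a small generic holomorphic disk $D$. Four of the cubics then converge to curves with a branch of contact order eight with $D$. The other eight converge to a single cubic with a node at the limit point, whose two branches have contact orders seven and one. These eight curves are told apart by which of the eight points lies on the second branch. The purpose of this paper is to show that bookkeeping of this kind computes all local tangency counts in dimension four.

Tangency constraints to a local divisor were used by Cieliebak--Mohnke \cite{CM1,CM2} in their work on Lagrangian embeddings. McDuff--Siegel \cite{McS} developed them into invariants $N_{M,A}\la\T^{m-1}p\ra$, which count spheres in a class $A\in H_2(M;\Z)$ having contact order $m$ with a local divisor at a point $p$. Their main theorem \cite[Thm.~1.2.1]{McS} computes these numbers, for every closed symplectic four-manifold $M$, by an explicit recursion from Gromov--Witten invariants of blowups of $M$.

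The proof in \cite{McS} passes through a second family of invariants, which count punctured curves with ends on thin ellipsoids. Constructing these, matching them with the tangency counts, and merging two ellipsoids into one requires SFT compactness, the writhe bounds of embedded contact homology, and the obstruction bundle gluing of Hutchings--Taubes. Later, Mikhalkin--Siegel \cite{MiS} found a different recursion, whose input is stationary descendants, and Siegel \cite{Si} obtained a sum over trees for $\CP^2$. These also rest on symplectic field theory. The proof below needs only generic transversality, Gromov compactness for spheres, and the inverse function theorem in finite dimensions.

\subsection{Main results}

Throughout, $(M,\omega)$ is a closed connected symplectic four-manifold, $A\in H_2(M;\Z)$, and
\[
m:=c_1(A)-1\geq 1 .
\]
Constraints whose total contact order differs from $c_1(A)-1$ have nonzero index, and their counts are zero by definition. For a partition $\Pp=(m_1,\dots,m_b)$ of $m$, the number $N_{M,A}\la\Pp\ra$ counts $A$-spheres with $b$ unordered branches through $p$, of contact orders $m_1,\dots,m_b$ with the local divisor. In particular $N_{M,A}\la\T^{m-1}p\ra=N_{M,A}\la(m)\ra$. Imposing such constraints at $r$ distinct points gives numbers $N_{M,A}\la\Pp_1,\dots,\Pp_r\ra$; see Definition~\ref{def:N}.

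For a tuple $n=(n_1,\dots,n_a)$ of nonnegative integers with sum $m$, let
\[
G(n):=\gw_{\Bl^aM,\;A-n_1[\Ee_1]-\dots-n_a[\Ee_a]}
\]
be the genus zero Gromov--Witten invariant of the $a$-point blowup, with no insertions. Let $c(\Pp,n)$ be the number of matrices with entries in $\{0,1\}$, row sums $\Pp$ and column sums $n$. We write $\Pp^*$ for the dual partition, whose $i$th part is $\#\{j: m_j\geq i\}$, and we order the partitions of a given integer lexicographically. We prove the theorem of McDuff--Siegel in the following form.

\begin{thm}\label{thm:main}
The numbers $N_{M,A}\la\Pp\ra$, and in particular $N_{M,A}\la\T^{m-1}p\ra$, are computed from Gromov--Witten invariants of blowups of $M$ by the recursion
\[
N_{M,A}\la\Pp\ra=G(\Pp^*)-\sum_{\Rr<\Pp}c(\Rr,\Pp^*)\,N_{M,A}\la\Rr\ra .
\]
\end{thm}

The version with constraints at several points is Theorem~\ref{thm:recur}. For a single branch the recursion can be solved.

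\begin{cor}\label{cor:closed}
We have
\[
N_{M,A}\la\T^{m-1}p\ra=\sum_{a=1}^m(-1)^{m-a}\,\frac ma\sum_{\substack{n_1+\dots+n_a=m\\ n_i\geq1}}G(n_1,\dots,n_a).
\]
\end{cor}

Both statements come from one identity. For variables $\bx=(x_1,\dots,x_a)$, put
\[
F_{M,A}(\bx):=\sum_{\substack{n_1+\dots+n_a=m\\ n_i\geq0}}G(n)\,x_1^{n_1}\cdots x_a^{n_a}.
\]
Let $e_k$ be the $k$th elementary symmetric polynomial, and put $e_\Pp:=e_{m_1}\cdots e_{m_b}$.

\begin{thm}\label{thm:identity}
The counts $N_{M,A}\la\Pp_1,\dots,\Pp_r\ra$ are nonnegative integers, independent of the points, the local divisors and the generic almost complex structure. If the variables $\bx$ are divided into groups $\bx^1,\dots,\bx^r$, then
\begin{equation}\label{eq:identity}
F_{M,A}(\bx)=\sum_{|\Pp_1|+\dots+|\Pp_r|=m}N_{M,A}\la\Pp_1,\dots,\Pp_r\ra\;e_{\Pp_1}(\bx^1)\cdots e_{\Pp_r}(\bx^r).
\end{equation}
\end{thm}

Here $|\Pp|$ is the sum of the parts, and empty partitions are allowed.

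The idea, for $r=1$, is to blow up distinct points $q_1,\dots,q_a$ that lie on the local divisor $D$, close to $p$. Then $G(n)$ counts curves in $M$ with multiplicity $n_i$ at $q_i$. Each of them is close to a curve $u$ counted by some $N_{M,A}\la\Pp\ra$. The main observation is that the $m$ intersections with $D$, sorted by branch, form a coordinate system on the space of $A$-curves near $u$. So we may prescribe any $m_j$ of the points $q_i$ on the $j$th branch, for every $j$, and exactly one nearby curve results. The generating polynomial for these choices is $e_{m_1}\cdots e_{m_b}$.

\begin{remark}\label{rmk:credit}
(i) The collision of two point constraints was analyzed by Gathmann \cite{Ga}; see \cite{BCMP} for recent uses of this idea. Sliding $m$ simple points together along $D$ is a step in \cite[\S4.1]{McS}, where it yields an inequality, and dual partitions appear in \cite[\S2.3, \S5.1]{McS}. We use the same degeneration. What we add is to allow points of all multiplicities, and to count the curves near each limit exactly. One could also extract \eqref{eq:identity} from the combination rule \cite[Thm.~1.2.4]{McS}. Here that rule is instead a consequence (Corollary~\ref{cor:combine}).

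(ii) With two variables, \eqref{eq:identity} is a formula of Abramovich--Bertram type \cite{AB}. Elementary symmetric polynomials in the exceptional classes also occur in Parker's tropical computation of the invariants of blowups of $\CP^2$ from relative invariants \cite{Pa}.

(iii) No result of \cite{McS} is used below. That paper also defines tangency counts in higher dimensions, and identifies the four-dimensional counts with counts of punctured curves. We neither need nor reprove those results. \er
\end{remark}

\section{Curves with tangency constraints and multiple points}\label{sec:curves}

This section sets up the two counts that we wish to compare. We list the textbook facts we use in \S\ref{ss:review}, bound the contact of a generic curve with $D$ in \S\ref{ss:tangency}, and interpret $G(n)$ as a number of curves in $M$ in \S\ref{ss:blowup}.

\subsection{Review of pseudoholomorphic spheres in dimension four}\label{ss:review}

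Let $J$ be a tame almost complex structure on a closed symplectic four-manifold. By a \textbf{curve} we mean a simple $J$-holomorphic sphere, up to reparametrization.

\begin{itemize}
\item \textbf{Simple curves} \cite[\S2.4, \S2.5]{JHOL}. A nonconstant $J$-holomorphic sphere has finite fibers and is a branched cover of a curve. The injective points of a curve form an open dense set.

\item \textbf{Line bundles} \cite[Thm.~C.1.10 and its proof]{JHOL}. A real linear Cauchy--Riemann operator on a line bundle of degree $d\geq-1$ over $S^2$ is surjective, with kernel of real dimension $2d+2$. The zeros of a nonzero element of the kernel are isolated and have positive multiplicities with sum $d$.

\item \textbf{Immersed curves} \cite{Gr,HLS}, \cite[\S3.3]{JHOL}. The linearized operator $L_u$ on $u^*TM$ satisfies $L_u(du(X))=du(\bar\partial X)$ for vector fields $X$. If $u$ is immersed, $L_u$ therefore induces an operator $L_u^\Nn$ on the normal bundle $\Nn_u$, which has degree $c_1(u)-2$. If also $c_1(u)\geq1$, then $u$ is regular, and the nearby curves form a manifold of dimension $2c_1(u)-2$ with tangent space $\ker L_u^\Nn$ at $u$.

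\item \textbf{Signs and counts} \cite[Rmk.~3.2.5, \S7.1]{JHOL}. A regular point of a zero-dimensional moduli space has sign $+1$ if its linearized problem, modulo reparametrization, can be deformed through invertible ones to a complex linear one. If $c_1(B)=1$ and every genus zero stable map in class $B$ is a regular curve, then the Gromov--Witten invariant of $B$ is the signed number of these curves.

\item \textbf{Gromov compactness} \cite{Gr}, \cite[Ch.~5]{JHOL}, \cite[Ch.~V]{Hu}. A sequence of $A$-curves $u_\nu$ has a subsequence converging to a genus zero stable map $u:\Sigma\to M$ in class $A$. In particular, there are maps $\pi_\nu:S^2\to\Sigma$, which collapse one circle to each node and are orientation preserving diffeomorphisms elsewhere, such that the distance from $u_\nu$ to $u\circ\pi_\nu$ tends uniformly to zero. If $\Sigma$ is smooth, then $u_\nu\to u$ in $C^\infty$ after reparametrization.
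\end{itemize}

Note that an unmarked genus zero stable map with only one nonconstant component has smooth domain. Indeed, a tree with an edge has two leaves, and a leaf cannot be constant.

\subsection{Curves with tangency constraints}\label{ss:tangency}

Fix distinct points $p_1,\dots,p_r\in M$, an $\omega$-tame integrable complex structure near them, and a smooth holomorphic local divisor through each. Choose disjoint closed neighborhoods $U_k$ of $p_k$ with holomorphic coordinates $(z,w)$ centered at $p_k$, in which the local divisor is the disk $D_k=\{w=0\}\cap\operatorname{int}U_k$. Put $U=\bigcup U_k$ and $D=\bigcup D_k$. Let $\Jj$ be the space of $\omega$-tame almost complex structures that agree with the given one on $U$. A property holds for \textbf{generic} $J$ if it holds on a countable intersection of open dense subsets of $\Jj$.

Let $u$ be a nonconstant $J$-holomorphic sphere. If $u(\zeta)\in D$, the \textbf{contact order} $\ord(u;\zeta)\in\{1,2,\dots,\infty\}$ is the order of vanishing of $w\circ u$ at $\zeta$. For a finite set $Q\subset D$, put
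\[
\ord_Q(u):=\sum_{\zeta\in u^{-1}(Q)}\ord(u;\zeta).
\]
Passing to a $\kappa$-fold branched cover multiplies $\ord_Q$ by $\kappa$.

\begin{definition}[{\cite[\S2.3]{McS}}]\label{def:N}
Let $\Pp_1,\dots,\Pp_r$ be partitions of total size $m$. The space $\Mm^J_A\la\Pp_1,\dots,\Pp_r\ra$ consists of $A$-curves with distinct marked points, one for each part of each $\Pp_k$. The point belonging to a part $m_j$ of $\Pp_k$ must map to $p_k$ with contact order at least $m_j$. For generic $J$, the number $N_{M,A}\la\Pp_1,\dots,\Pp_r\ra$ is the signed count of this space divided by $\prod_k|\Aut(\Pp_k)|$, where $\Aut(\Pp)$ is the group permuting equal parts of $\Pp$.
\end{definition}

We will see in \S\ref{sec:collide} that this count is finite and independent of choices. Genericity enters only through the next lemma. The transversality for jets in its proof is due to Cieliebak--Mohnke \cite[\S6]{CM1}, and the deformations produced by critical points are familiar from \cite{IS}.

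\begin{lemma}\label{lem:generic}
Let $Q\subset D$ be finite. For generic $J\in\Jj$, every curve $u$ satisfies
\[
\ord_Q(u)\leq c_1(u)-1,
\]
and $u$ is immersed if equality holds.
\end{lemma}

We call such a $J$ \textbf{$Q$-generic}.

\begin{proof}
Fix a class $B$, points $q_1,\dots,q_b\in Q$ (with $b\geq0$ and repetitions allowed), and integers $k_j,l_j\geq1$. Consider $B$-curves with distinct marked points $\zeta_j\in u^{-1}(q_j)$ at which $w\circ u$ and $z\circ u-z(q_j)$ vanish to orders at least $k_j$ and $l_j$ respectively. We claim that for generic $J$ this space is cut out transversely, and so has dimension
\begin{equation}\label{eq:dim}
2c_1(B)-2+2b-2\sum_j(k_j+l_j)=2\Bigl(c_1(B)-1-\sum_jk_j-\sum_j(l_j-1)\Bigr).
\end{equation}
The linearization of the Cauchy--Riemann equation in $(u,J)$ is
\[
\mathbf L(\xi,Y)=L_u\xi+\tfrac12\,Y(u)\circ du\circ j_{S^2},\qquad Y|_U=0 .
\]
Near each $\zeta_j$ it is just $\bar\partial\xi$. By the Sard--Smale argument of \cite[\S3.2]{JHOL}, it suffices to show that $\mathbf L$ is onto, and that on $\ker\mathbf L$ the holomorphic $(s-1)$-jets of $\xi$ at the $\zeta_j$ take all values, for every $s$.

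For $s\geq0$, the same formula defines an operator $\mathbf L_s$ in which $\xi$ is a $W^{1,4}$ section of $u^*TM\otimes\mathcal O(-s\sum\zeta_j)$. Its first term is again a Cauchy--Riemann operator, so its range is closed, and any $\eta$ annihilating the range solves the adjoint equation. By the maximum principle $u$ is not contained in $U$, so a nonempty open set of injective points maps outside $U$. At the image of such a point, $Y$ can have any value and arbitrarily small support. Hence $\eta$ vanishes on this open set, and $\eta=0$ by unique continuation. Thus every $\mathbf L_s$ is onto, including $\mathbf L_0=\mathbf L$. Now extend the desired jets to a smooth section $\xi_0$ that is holomorphic near the $\zeta_j$. Since $L_u\xi_0$ vanishes near these points, we can solve $\mathbf L_s(\xi,Y)=-L_u\xi_0$. Then $(\xi_0+\xi,Y)\in\ker\mathbf L$ has the desired jets. This proves the claim.

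Choose $J$ for which the claim holds for all of the countably many choices of data. The inequality of the lemma follows, since \eqref{eq:dim} is nonnegative whenever the space is nonempty.

Suppose that equality holds for $u$. Mark all points of $u^{-1}(Q)$, and take $k_j=\ord(u;\zeta_j)$ and $l_j=1$, so that \eqref{eq:dim} is zero. Then $du(\zeta_j)\neq0$, since otherwise we could take $l_j=2$ and make \eqref{eq:dim} negative. Suppose that $du(\zeta_0)=0$ at an unmarked point. Let $X$ be a meromorphic vector field on $S^2$ whose only pole is a simple one at $\zeta_0$. The section $du(X)$ is bounded and is killed by $L_u$ away from $\zeta_0$, so it extends to an element of $\ker L_u$. Together with the variations $-X(\zeta_j)$ of the marked points, it satisfies the linearized constraints, because near each $\zeta_j$ it is an infinitesimal reparametrization. It is not a global infinitesimal reparametrization, since $X$ has a pole. We have found a nonzero tangent vector to a transversely cut out space of dimension zero, which is absurd.
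\end{proof}

\subsection{Curves with multiple points}\label{ss:blowup}

The \textbf{multiplicity} $\mult_q(u)$ of a curve at $q\in D$ is the sum, over $\zeta\in u^{-1}(q)$, of the smaller of the vanishing orders of $z\circ u-z(q)$ and $w\circ u$ at $\zeta$. For immersed $u$ it is the number of branches through $q$. Clearly
\begin{equation}\label{eq:mult}
\sum_{q\in Q}\mult_q(u)\leq\ord_Q(u).
\end{equation}

Let $Q=\{q_1,\dots,q_a\}\subset D$. As $J\in\Jj$ is integrable near $Q$, it lifts to an almost complex structure $\wt J$ on the complex blowup $\pi:\wt M\to M$ at $Q$. This is tamed by $\pi^*\omega+\eps\sigma$ for small $\eps>0$, where $\sigma$ is a closed form supported in $\pi^{-1}(U)$ and K\"ahler near the exceptional spheres $\Ee_i$. The result is the small symplectic blowup $\Bl^aM$, whose deformation class does not depend on the choices \cite[\S7.1]{INTRO}.

\begin{lemma}\label{lem:blowup}
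Let $J$ be $Q$-generic, and let $n_1,\dots,n_a\geq0$ have sum $m$. Then $G(n)$ is the number of $A$-curves with multiplicity $n_i$ at $q_i$ for all $i$.
\end{lemma}

\begin{proof}
The $\wt J$-curves are the $\Ee_i$, which have $c_1=1$, and the proper transforms $\wt u$ of $J$-curves $u$. The class of $\wt u$ is $[u]-\sum_i\mult_{q_i}(u)[\Ee_i]$. By \eqref{eq:mult},
\[
c_1(\wt u)\geq c_1(u)-\ord_Q(u)\geq1 .
\]
If $c_1(\wt u)=1$, then $u$ is immersed, and hence so is $\wt u$.

The class $A-\sum n_i[\Ee_i]$ has $c_1=1$ and is none of the $[\Ee_i]$. So any stable map in this class has exactly one nonconstant component, and is an immersed curve $\wt u$. Its normal bundle has degree $-1$. Every Cauchy--Riemann operator on that bundle is invertible, so $\wt u$ is regular with sign $+1$.
\end{proof}

\section{Colliding constraints along the divisor}\label{sec:collide}

We now prove Theorem~\ref{thm:identity}. In \S\ref{ss:limits} we find the limits of curves through colliding points of $D$, in \S\ref{ss:local} we describe all curves near such a limit, and in \S\ref{ss:count} we count.

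Put $Q_\infty=\{p_1,\dots,p_r\}$, and let $J$ be $Q_\infty$-generic. Call an $A$-curve $u$ \textbf{maximal} if $\ord_{Q_\infty}(u)=m$. Such a curve is immersed. The contact orders of its branches through $p_k$ form a partition $\Pp_k$, and we call $(\Pp_1,\dots,\Pp_r)$ its \textbf{type}.

\subsection{Limits of curves through colliding points}\label{ss:limits}

The following lemma rests on the fact that total contact cannot be lost in a limit; compare \cite[Lem.~7.2]{CM1}.

\begin{lemma}\label{lem:compact}
Let $Q_\nu\subset D$ be finite sets such that each neighborhood of $Q_\infty$ contains $Q_\nu$ for large $\nu$. Let $u_\nu$ be $A$-curves with $\ord_{Q_\nu}(u_\nu)\geq m$. Then a subsequence converges in $C^\infty$, after reparametrization, to a maximal curve.
\end{lemma}

\begin{proof}
Pass to a Gromov limit $u:\Sigma\to M$, and write each nonconstant component $u_\alpha$ as a $\kappa_\alpha$-fold cover of a curve $v_\alpha$. The contact orders of $u_\alpha$ over $Q_\infty$ are finite, since $J$ is $Q_\infty$-generic. Around each point of $u_\alpha^{-1}(Q_\infty)$ choose a small closed disk in the domain of $u_\alpha$ that maps into $\operatorname{int}U$, and that contains no node and no zero of $w\circ u_\alpha$ away from its center. Let $\Omega\subset\Sigma$ be the union of these disks and of the constant components that map to $Q_\infty$. It is a neighborhood of $u^{-1}(Q_\infty)$, bounded by the boundary circles of the disks.

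For large $\nu$, the compact surface $\Omega_\nu=\pi_\nu^{-1}(\Omega)\subset S^2$ contains $u_\nu^{-1}(Q_\nu)$ and is mapped into $\operatorname{int}U$ by $u_\nu$. Thus $w\circ u_\nu$ is holomorphic on $\Omega_\nu$. By uniform convergence, its winding numbers along $\partial\Omega_\nu$ equal those of $w\circ u$ along $\partial\Omega$. By the argument principle it has $\sum_\alpha\ord_{Q_\infty}(u_\alpha)$ zeros in $\Omega_\nu$. Therefore
\[
m\leq\sum_\alpha\kappa_\alpha\ord_{Q_\infty}(v_\alpha)\leq\sum_\alpha\kappa_\alpha\bigl(c_1(v_\alpha)-1\bigr)=m+1-\sum_\alpha\kappa_\alpha .
\]
So there is just one nonconstant component, and it is simple and maximal. Hence $\Sigma$ is smooth and the convergence is in $C^\infty$.
\end{proof}

\subsection{Coordinates near a maximal curve}\label{ss:local}

Let $u$ be maximal, with $u^{-1}(Q_\infty)=\{\zeta_1,\dots,\zeta_b\}$ and $m_j=\ord(u;\zeta_j)$, so that $\sum m_j=m$. Since $u$ is immersed, the nearby curves form a smooth family $u_t$ with $u_0=u$, where $t$ ranges over a neighborhood of zero in the $2m$-dimensional space $\ker L_u^\Nn$.

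Replace $z$ by $z+\lambda w$ for a general constant $\lambda$. This changes nothing on $D$, and makes $z\circ u$ a local coordinate at every $\zeta_j$. Fix small disjoint closed disks $B_j$ around the $\zeta_j$. For small $t$, the $j$th \textbf{branch} $u_t(B_j)$ is a holomorphic graph $w=f_j(z,t)$, and the rest of $u_t$ misses a fixed neighborhood of $Q_\infty$. By Rouch\'e's theorem $f_j(\cdot,t)$ has exactly $m_j$ zeros, all near the origin. Let $W_j(u_t)$ be the monic polynomial in $z$ of degree $m_j$ with these zeros. It records where the $j$th branch meets $D$.

The next proof is the zero counting argument of automatic transversality \cite{Gr,HLS}. Tangency conditions are linearized as in \cite[\S2]{CH}.

\begin{lemma}\label{lem:local}
Let $u$ be a maximal curve of type $(\Pp_1,\dots,\Pp_r)$.
\begin{itemize}
\item[(i)] The map $W=(W_1,\dots,W_b)$ is a diffeomorphism from a neighborhood $V_u$ of $u$ in the space of $A$-curves onto a neighborhood of $(z^{m_1},\dots,z^{m_b})$ in the space $\C^m$ of tuples of monic polynomials of these degrees.
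\item[(ii)] With the $\zeta_j$ as marked points, $u$ is a regular point of $\Mm^J_A\la\Pp_1,\dots,\Pp_r\ra$ of sign $+1$.
\end{itemize}
\end{lemma}

\begin{proof}
Near $\zeta_j$, use the coordinate $z$ and trivialize $\Nn_u$ by $\partial_w$, so that $L_u^\Nn=\bar\partial$. Taking jets at the $\zeta_j$ defines a real linear map
\[
\rho:\ker L_u^\Nn\longrightarrow\bigoplus_{j=1}^b\C[z]/(z^{m_j}).
\]
A nonzero element of $\ker\rho$ would have at least $m$ zeros, counted with multiplicity, whereas $\deg\Nn_u=m-1$. Both sides have dimension $2m$, so $\rho$ is an isomorphism.

(i) On a small fixed disk in the $z$-plane write $f_j=g_jW_j$, with $g_j$ holomorphic in $z$ and nowhere zero. Both factors are smooth in $t$, as the power sums of the zeros of $f_j$, and then $g_j$, are given by Cauchy integrals. Differentiate at $t=0$ in the direction $\xi\in\ker L_u^\Nn$. The derivative $\dot f_j$ is the normal field $\xi$ in our trivialization, so
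\[
\xi=\dot g_j\,z^{m_j}+g_j\dot W_j\equiv g_j\dot W_j\pmod{z^{m_j}}.
\]
Thus $dW(\xi)=0$ implies $\rho(\xi)=0$, and hence $\xi=0$. The inverse function theorem gives (i).

(ii) The condition $z=0$ determines the $j$th marked point on each nearby curve, and its linearization in that point is a complex linear isomorphism. The remaining constraints are $f_j(\cdot,t)\equiv0\pmod{z^{m_j}}$. Their linearization is $\rho$, so $u$ is regular. Now deform $L_u^\Nn$ linearly to its complex linear part. Each operator on this path is onto and equals $\bar\partial$ near the $\zeta_j$. By the same count of zeros, the jet map on its kernel is an isomorphism. So the sign is $+1$.
\end{proof}

\begin{cor}\label{cor:finite}
There are finitely many maximal curves, and the count $N_{M,A}\la\Pp_1,\dots,\Pp_r\ra$ defined by $J$ is the number of those of type $(\Pp_1,\dots,\Pp_r)$.
\end{cor}

\begin{proof}
The set of maximal curves is compact, by Lemma~\ref{lem:compact} with $Q_\nu=Q_\infty$. It is discrete, because a maximal curve in $V_u$ has $W_j=z^{m_j}$ for all $j$ and so equals $u$.

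Every $A$-curve has $\ord_{Q_\infty}\leq m$. Hence an element of $\Mm^J_A\la\Pp_1,\dots,\Pp_r\ra$ has exactly the prescribed contact orders, and no unmarked point over $Q_\infty$. It is thus a maximal curve of the given type with one of its $\prod_k|\Aut(\Pp_k)|$ markings. All signs are positive by Lemma~\ref{lem:local}(ii).
\end{proof}

\subsection{Distributing the points among the branches}\label{ss:count}

It remains to compare the coefficients on the two sides of \eqref{eq:identity}.

\begin{proof}[Proof of Theorem~\ref{thm:identity}]
Let $I_k\subset\{1,\dots,a\}$ index the variables in $\bx^k$. For each $\nu\geq1$ choose a set $Q_\nu$ of distinct points $q_1^\nu,\dots,q_a^\nu$, such that $q_i^\nu\in D_k$ and $q_i^\nu\to p_k$ for $i\in I_k$. By Lemma~\ref{lem:generic}, a generic $J$ is $Q_\nu$-generic for all $\nu$, including $\nu=\infty$. Fix such a $J$, and a tuple $n$ of nonnegative integers with sum $m$.

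By Lemma~\ref{lem:blowup}, for every finite $\nu$ the invariant $G(n)$ is the cardinality of
\[
X_\nu:=\{\text{$A$-curves with multiplicity $n_i$ at $q_i^\nu$ for all $i$}\}.
\]
Choose the neighborhoods $V_u$ of the finitely many maximal curves to be disjoint. By \eqref{eq:mult} and Lemma~\ref{lem:compact}, they cover $X_\nu$ for large $\nu$.

Fix a maximal curve $u$ of type $(\Pp_1,\dots,\Pp_r)$, whose $j$th branch passes through $p_{k(j)}$ with contact order $m_j$, and take $\nu$ large. For $v\in V_u$, let $S_j\subset I_{k(j)}$ be the set of $i$ such that $q_i^\nu$ lies on the $j$th branch of $v$. The branches are graphs and the rest of $v$ misses $Q_\nu$. So $v\in X_\nu$ if and only if
\begin{equation}\label{eq:subsets}
\text{each $i$ belongs to exactly $n_i$ of the sets $S_1,\dots,S_b$.}
\end{equation}
In that case $\sum|S_j|=m=\sum m_j$. Since $|S_j|\leq\deg W_j=m_j$, it follows that
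\begin{equation}\label{eq:roots}
|S_j|=m_j\qquad\text{and}\qquad W_j(v)=\prod_{i\in S_j}\bigl(z-z(q_i^\nu)\bigr)\qquad\text{for all }j.
\end{equation}
Conversely, take any subsets $S_j\subset I_{k(j)}$ of sizes $m_j$ satisfying \eqref{eq:subsets}. The products in \eqref{eq:roots} tend to $z^{m_j}$ as $\nu\to\infty$. By Lemma~\ref{lem:local}(i), for large $\nu$ they are realized by exactly one $v\in V_u$, and this $v$ lies in $X_\nu$.

Hence $|X_\nu\cap V_u|$ is the number of such tuples of subsets. This is the coefficient of $x_1^{n_1}\cdots x_a^{n_a}$ in
\[
\prod_{j=1}^be_{m_j}(\bx^{k(j)})=e_{\Pp_1}(\bx^1)\cdots e_{\Pp_r}(\bx^r).
\]
Summing over $u$ and using Corollary~\ref{cor:finite} proves \eqref{eq:identity}. A generic $J$ works for all of the countably many choices of $a$ and $I_1,\dots,I_r$ at once.

Finally, take $m$ variables in each group. The products $e_{\Pp_1}(\bx^1)\cdots e_{\Pp_r}(\bx^r)$ are then linearly independent, by the fundamental theorem on symmetric polynomials. So the counts are determined by $F_{M,A}$, which depends only on $(M,\omega)$ and $A$.
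\end{proof}

\section{A triangular recursion}\label{sec:recur}

The rest is algebra. We invert \eqref{eq:identity} in \S\ref{ss:algorithm}, and recover the rule for combining constraints in \S\ref{ss:combine}.

\subsection{The algorithm and computations}\label{ss:algorithm}

Theorem~\ref{thm:main} is the case $r=1$ of the following statement. The triangularity used in its proof is classical \cite[\S I.2, \S I.6]{Ma}.

\begin{thm}\label{thm:recur}
For partitions $\Pp_1,\dots,\Pp_r$ of total size $m$, we have
\[
N_{M,A}\la\Pp_1,\dots,\Pp_r\ra=G(\Pp_1^*,\dots,\Pp_r^*)-\sum\Bigl(\prod_{k=1}^rc(\Rr_k,\Pp_k^*)\Bigr)N_{M,A}\la\Rr_1,\dots,\Rr_r\ra .
\]
The sum is over the tuples $(\Rr_1,\dots,\Rr_r)\neq(\Pp_1,\dots,\Pp_r)$ with $|\Rr_k|=|\Pp_k|$ and $\Rr_k\leq\Pp_k$ for all $k$. The recursion terminates, and expresses each count as an integer combination of Gromov--Witten invariants of blowups of $M$.
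\end{thm}

\begin{proof}
The coefficient of $\bx^n=x_1^{n_1}\cdots x_a^{n_a}$ in $e_\Rr(\bx)$ is $c(\Rr,n)$. Taking the coefficient of $\prod_k(\bx^k)^{\Pp_k^*}$ in \eqref{eq:identity}, we see that it suffices to show that $c(\Pp,\Pp^*)=1$, and that $c(\Rr,\Pp^*)=0$ unless $\Rr\leq\Pp$.

Let $\Pp=(m_1,\dots,m_b)$ and $\Pp^*=(n_1,\dots,n_a)$. In a $\{0,1\}$-matrix with column sums $n_i$, the first $s$ rows contain at most $\sum_i\min(s,n_i)=m_1+\dots+m_s$ ones. So its row sums satisfy $\Rr\leq\Pp$. If $\Rr=\Pp$, equality holds for all $s$. This happens for exactly one matrix, namely the one whose ones are at the top of each column.

Each step of the recursion passes to smaller tuples in a finite partially ordered set, so it terminates.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:closed}]
For a symmetric polynomial $f$ of degree $m$ in $y_1,\dots,y_m$, put
\[
\Lambda(f):=\sum_{|\Pp|=m}N_{M,A}\la\Pp\ra\cdot\bigl(\text{coefficient of $y_1^{m_1}\cdots y_b^{m_b}$ in $f$}\bigr).
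\]
Then $\Lambda(\sum_i y_i^m)=N_{M,A}\la(m)\ra$. Reading matrices by columns and using \eqref{eq:identity},
\[
\Lambda(e_{n_1}\cdots e_{n_a})=\sum_\Pp c(\Pp,n)\,N_{M,A}\la\Pp\ra=G(n).
\]
Comparing coefficients of $t^m$ in $\sum_i\log(1+ty_i)=\log(1+e_1t+e_2t^2+\cdots)$ gives Waring's formula
\[
\sum_iy_i^m=\sum_{a=1}^m(-1)^{m-a}\,\frac ma\sum_{\substack{n_1+\dots+n_a=m\\ n_i\geq1}}e_{n_1}\cdots e_{n_a}.
\]
Now apply $\Lambda$.
\end{proof}

\begin{example}[Computations for $\CP^2$]
Let $A$ be $d$ times the class of a line. The numbers $G(n)$ are computed by G\"ottsche--Pandharipande \cite{GP}. We use exponents for repeated entries, and drop the subscripts on $N$.

For $d=3$ the nonzero values are $G(1^8)=12$ and $G(2,1^6)=1$. Theorem~\ref{thm:main} gives $N\la(7,1)\ra=1$ and $N\la(8)\ra=12-8=4$, as in the introduction.

For $d=4$ the nonzero values are
\[
G(2^3,1^5)=G(3,1^8)=1,\quad G(2^2,1^7)=12,\quad G(2,1^9)=96,\quad G(1^{11})=620 .
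\]
The recursion gives $N\la(8,3)\ra=N\la(9,1,1)\ra=1$, and then
\begin{align*}
N\la(9,2)\ra&=12-7-2=3,\\
N\la(10,1)\ra&=96-36-19-9\cdot3=14,\\
N\la(11)\ra&=620-165-110-55\cdot3-11\cdot14=26 .
\end{align*}
Corollary~\ref{cor:closed} gives the last number directly, as $620-11\cdot96+44\cdot12-77+11=26$. These values agree with the tables in \cite[\S5.1]{McS}. \er
\end{example}

\subsection{Constraints at two points}\label{ss:combine}

A partial matching between the parts of $\Pp_1$ and the parts of $\Pp_2$ produces a partition, by adding matched parts and keeping the others. Let $\la\Pp_1*\Pp_2,\Pp\ra$ be the number of partial matchings that produce $\Pp$. The following rule is the basis of the original algorithm.

\begin{cor}[{\cite[Thm.~1.2.4]{McS}}]\label{cor:combine}
We have
\[
N_{M,A}\la\Pp_1,\Pp_2,\Pp_3,\dots,\Pp_r\ra=\sum_\Pp\frac{\la\Pp_1*\Pp_2,\Pp\ra\,|\Aut(\Pp)|}{|\Aut(\Pp_1)|\,|\Aut(\Pp_2)|}\;N_{M,A}\la\Pp,\Pp_3,\dots,\Pp_r\ra .
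\]
\end{cor}

\begin{proof}
Take $m$ variables in each of $\bx^1,\dots,\bx^r$. Apply \eqref{eq:identity} once with these groups and once with $\bx^1$ and $\bx^2$ merged. This gives a formula of the stated shape, in which the factor $s_\Pp$ multiplying $N_{M,A}\la\Pp,\Pp_3,\dots,\Pp_r\ra$ is the coefficient of $e_{\Pp_1}(\bx^1)e_{\Pp_2}(\bx^2)$ in
\[
e_\Pp(\bx^1,\bx^2)=\prod_j\ \sum_{i+i'=m_j}e_i(\bx^1)\,e_{i'}(\bx^2).
\]
Consider pairs of injections, from the parts of $\Pp_1$ and from the parts of $\Pp_2$ to the parts of $\Pp$, such that each part of $\Pp$ is the sum of the parts sent to it. Sorted by the resulting splittings $m_j=i+i'$, they number $s_\Pp|\Aut(\Pp_1)|\,|\Aut(\Pp_2)|$. Sorted by the resulting partial matching, they number $\la\Pp_1*\Pp_2,\Pp\ra\,|\Aut(\Pp)|$.
\end{proof}

\end{document}
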